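# Fractons of any rank and linearized higher-spin gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** The covariant gauge theory of fractons describes a symmetric rank-2 tensor and contains linearized gravity as a special case. We extend it to arbitrary rank $s$ and dimension $D$, where it has $s$ couplings and contains the Fronsdal actions. For this family, and more generally for every Lorentz invariant two-derivative quadratic action of a symmetric tensor, we give a local gauge fixing, the propagators, and a closed formula for the number of degrees of freedom in each helicity. The formula holds for all couplings, including those at which new gauge symmetries appear. For $D\ge4$ we also determine all the ghost-free actions. The generic fracton theory has $\binom{D+s-1}{s}-s-1$ degrees of freedom and, for $s\ge2$, has ghosts. The ghost-free fracton theories are sums of Fronsdal actions with positive coefficients and non-propagating terms, at most one term for each rank.

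**Keywords:** Gauge Field Theory, Fractons, Higher Spins, Degrees of Freedom

## 1 Introduction

Fractons are excitations whose motion is restricted by the conservation of multipole moments [1, 2]. Their covariant gauge theory [3, 4] is built on the transformation

$$\delta h_{\mu\nu}=\partial_\mu\partial_\nu\Phi ,\tag{1.1}$$

and its action combines Linearized Gravity (LG) with a Maxwell-like term. Bertolini, Blasi, Damonte and Maggiore [5] supplemented this action with the vector gauge fixing of LG. They computed the propagators in four dimensions and reported six degrees of freedom, or five in the traceless case. The later canonical analysis of Afxonidis, Caddeo, Hoyos and Musso [6] gives seven for generic couplings, with an energy unbounded from below. It also shows that the vector gauge fixing shifts the couplings. The number five is quoted as well [7], and scalar gauges with a free parameter are used in [8].

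Higher multipoles lead to the transformation

$$\delta h_{\mu_1\dots\mu_s}=\partial_{\mu_1}\cdots\partial_{\mu_s}\Phi .\tag{1.2}$$

For tensors of arbitrary rank, the spectrum is known for particular actions. These include the Fronsdal action [9], the transverse and Maxwell-like actions [10, 11] with their partially reducible and partially broken variants [12, 13], and the four-dimensional conformal theory of a traceless tensor with scalar gauge symmetry [14]. The whole space of couplings has been explored at rank two [15, 16] and, by computer algebra, at rank three [17]. General methods for counting degrees of freedom exist [18, 19], but they require the gauge identities, or an equivalent algebraic computation, for each given action. To our knowledge, the following questions have not been answered for arbitrary rank and couplings:

1. What are the propagators, in a local covariant gauge with a free gauge parameter?
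2. How many degrees of freedom does each helicity carry, also at singular values of the couplings?
3. For which couplings is the theory free of ghosts?

We answer all three for every two-derivative action of a symmetric tensor, whether or not it is invariant under (1.2). The main results are the counting formula (4.1) and the classification in Section 4.2. They follow from one observation: in each helicity, the physical modes are described by a polynomial ring in two variables modulo two relations.

The paper is organized as follows. Section 2 gives the general action and its fractonic subfamily. Section 3 deals with the gauge fixing and the propagators. Section 4 counts the degrees of freedom, classifies the ghost-free actions and applies both results to fractons. Section 5 discusses the outcome.

## 2 The model

We work in $D\ge3$ dimensions with signature $(-,+,\dots,+)$, and set $z=p^2$. A symmetric tensor is written as a polynomial $h(u)=h_{\mu_1\dots\mu_s}u^{\mu_1}\cdots u^{\mu_s}$. Traceless tensors of rank $n$ form the space $\mathcal H_n$ of homogeneous polynomials of degree $n$ modulo $u^2$. The field $h$ is equivalent to the traceless parts of its successive traces,

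$$h_n=\frac{n!}{s!}\,(\partial_u^2)^{(s-n)/2}h \ \bmod u^2,\qquad n=s,\,s-2,\dots\ge 0 .\tag{2.1}$$

The gradient and the divergence act on these spaces as [20]

$$X=u\cdot p,\qquad Y=(D-2+2u\cdot\partial_u)\,p\cdot\partial_u-(u\cdot p)\,\partial_u^2 .\tag{2.2}$$

We denote by $\langle\,,\rangle$ the contraction of traceless tensors, with positive normalizations chosen so that $Y$ is the transpose of $X$. Let $\omega_j=j(j+D-3)$, which is strictly increasing in $j\ge 0$. Appendix A shows that, on $\mathcal H_n$,

$$XY=\omega_nz-W,\qquad YX=\omega_{n+1}z-W .\tag{2.3}$$

Here $W$ is the Pauli–Lubanski Casimir. It commutes with $X$ and $Y$, and for $z\ne0$ it equals $\omega_jz$ on the spin-$j$ part. It follows that

$$X^2Y^2\big|_{\mathcal H_n}=Y^2X^2\big|_{\mathcal H_{n-2}}=q_n\equiv(W-\omega_nz)(W-\omega_{n-1}z).\tag{2.4}$$

In a quadratic two-derivative action, the two momenta are contracted with each other, or one with each field, or both with the same field. No term with the Levi-Civita tensor exists: for $D\geq4$ it vanishes by symmetry, and for $D=3$ an index would be left over. The most general action is therefore $S=-\frac12\int_p\langle h,Kh\rangle$, with

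$$(Kh)_n=A_nh_n+c_nX^2h_{n-2}+c_{n+2}Y^2h_{n+2},\qquad A_n=a_nz+b_nW .\tag{2.5}$$

The couplings are real, $c_0=c_1=c_{s+2}=0$, and $b_0$ is irrelevant because $W=0$ on $\mathcal H_0$. Actions for traceless or multiply traceless fields are obtained by setting couplings to zero.

The transformation (1.2) reads $\delta h_n=z^{(s-n)/2}X^n\Phi$, which has spin zero. Hence (2.5) is invariant exactly when

$$a_n+c_n+\omega_{n+2}\,\omega_{n+1}\,c_{n+2}=0\quad\text{for all } n .\tag{2.6}$$

This leaves $s$ free couplings, namely $b_n$ for $n\ge1$ and $c_n$ for $n\ge2$. For $n\geq2$, two solutions acting on the pair $(h_n,h_{n-2})$ are

$$\mathcal F_n=\begin{pmatrix}W-\omega_{n-1}z&\omega_{n-1}X^2\\ \omega_{n-1}Y^2&\omega_{n-1}^2(W-\omega_nz)\end{pmatrix},\qquad
\mathcal D_n=\begin{pmatrix}W-\omega_{n}z&\omega_{n}X^2\\ \omega_{n}Y^2&\omega_{n}^2(W-\omega_{n-1}z)\end{pmatrix}.\tag{2.7}$$

By (2.3), $\mathcal F_n$ annihilates $(X\epsilon,\,-Y\epsilon\,\cdot(-1/\omega_{n-1}))=(X\epsilon,\,Y\epsilon/\omega_{n-1})$ for every $\epsilon\in\mathcal H_{n-1}$. It is the spin-$n$ Fronsdal operator, written in terms of the two traceless parts of a doubly traceless field. The quadratic form of $\mathcal D_n$ is minus the square of $Yh_n-\omega_nXh_{n-2}$. For odd $s$ there is also the Maxwell operator $\mathcal F_1=W$, acting on $h_1$.

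The general fracton action of rank $s$ is then given by

$$K=\sum_{n\ge1}\gamma_n\mathcal F_n+\sum_{n\ge2}\varphi_n\mathcal D_n ,\tag{2.8}$$

where we set $\varphi_1=0$. Indeed,

$$c_n=\gamma_n\omega_{n-1}+\varphi_n\omega_n\ \ (n\geq 2),\qquad b_n=\gamma_n+\varphi_n+\gamma_{n+2}\omega_{n+1}^2+\varphi_{n+2}\omega_{n+2}^2 ,$$

and these relations can be inverted from $n=s$ downwards. Thus higher-rank fractons contain linearized higher-spin gravity in the same way as rank-2 fractons contain LG. A related characterization of the Fronsdal action by higher-derivative gauge transformations is given in [21].

For $s=2$, the action $g_1S_{LG}+g_2S_{fract}$ of [5] is $\int_p h\,\Omega\,h$, with

$$\Omega=z\Big[(g_2-g_1)\,\Theta_2+\tfrac12 g_2\,\Theta_1+\big((D-2)g_1+g_2\big)\,\Theta_0^\perp\Big].\tag{2.9}$$

Here $\Theta_j$ projects on spin $j$, and $\Theta_0^\perp$ projects on $\eta_{\mu\nu}-p_\mu p_\nu/z$. Up to positive factors, $\gamma_2=g_1-g_2$ and $\varphi_2=g_2$, while $c_2$ is proportional to $(D-2)g_1+g_2$.

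## 3 Propagators

The operator (2.5) splits wherever some $c_n$ vanishes. We call a *chain* a maximal sequence of ranks $t,t-2,\dots,r$ with $c_t,\dots,c_{r+2}\ne0$; it may consist of a single rank. Different chains decouple, so we treat one at a time.

For $0\le j\le t$, let $L_j$ be the number of ranks in the chain which are at least $j$. Define polynomials $P_l(W,z)$, homogeneous of degree $l$, by

$$P_0=1,\qquad P_1=A_t,\qquad P_{l+1}=A_nP_l-c_{n+2}^2\,q_{n+2}\,P_{l-1}\quad(n=t-2l).\tag{3.1}$$

For $z\ne0$, the spin-$j$ sector is spanned by the tensors $X^{n-j}\psi_j$, with $\psi_j$ transverse and traceless. In this basis $K$ is a tridiagonal matrix of size $L_j$. It has $A_n$ on the diagonal, $c_n$ above it and $c_nq_n$ below it, all evaluated at $W=\omega_jz$. Its determinant is $z^{L_j}\Delta_j$, where

$$\Delta_j=P_{L_j}(\omega_j,1).\tag{3.2}$$

The off-diagonal entries are nonzero, so a null vector is determined by its component in $h_t$. When $\Delta_j=0$ there is therefore exactly one null vector, up to scale. We then call $j$ a *gauge spin*, and we denote by $J$ the set of gauge spins of the chain.

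To fix the gauge we add

$$S_{gf}=-\frac1{2\xi}\int_p\Big\langle h_t,\ z^t\sum_{j\in J}\Theta_j\,h_t\Big\rangle,\qquad 
z^t\Theta_j=\prod_{\substack{0\le i\le t\\ i\ne j}}\frac{W-\omega_iz}{\omega_j-\omega_i}\quad\text{on }\mathcal H_t .\tag{3.3}$$

This term is local and covariant. For $J=\{0\}$ it is proportional to the square of the scalar gauge function $Y^th_t$.

The propagators are computed in Appendix B. For $j\notin J$, and ranks $n=t-2l\ge n'\ge j$, they are

$$\hat G^{(j)}_{nn'}=(-1)^{(n-n')/2}\,c_nc_{n-2}\cdots c_{n'+2}\;X^{n-n'}\,\frac{P_l\,Q_{n'}}{P_{L_j}}\bigg|_{W=\omega_jz}\Theta_j .\tag{3.4}$$

Here $Q_{n'}$ is the determinant of the part of the spin-$j$ matrix with ranks below $n'$, and empty products and determinants equal one. The entries with $n<n'$ follow by transposition. For $j\in J$,

$$\hat G^{(j)}=\hat G'^{(j)}+\xi\,z^{-t}\,v_jv_j^{T}.\tag{3.5}$$

In this formula $\hat G'^{(j)}$ is (3.4) for the chain with $h_t$ removed, and $v_j$ maps a spin-$j$ tensor of $\mathcal H_t$ to the null vector with that top component.

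A source $\tau$ is *admissible* if it is orthogonal to all null vectors for $z\neq0$. The exchange amplitude between admissible sources is

$$\mathcal A(\tau,\tau')=\langle\tau,\hat G\tau'\rangle=\langle\tau,h'\rangle,\qquad Kh'=\tau' .\tag{3.6}$$

It does not depend on $\xi$, nor on the choice of the solution $h'$. This answers the first question.

The vector gauge fixing of [5] does not have this property when $g_2\neq0$. The spin-1 part of $h_{\mu\nu}$ is invariant under (1.1), so by (2.9) its propagator is $2\Theta_1/(g_2z)$ in every gauge. The vector term replaces it by $4\xi\,\Theta_1/((2\xi g_2-1)z)$, which reflects the shift of couplings noted in [6]. In particular, no gauge fixing of (1.1) gives a propagator with a finite limit as $g_2\to0$. What does tend smoothly to LG is the amplitude between conserved sources, from which $\Theta_1$ drops out.

## 4 Degrees of freedom

We use a definition which involves no gauge fixing. At fixed spatial momentum $\mathbf p\ne0$, the field equations are ordinary differential equations in time, and $K$ is a polynomial matrix in the frequency $E$. Multiplying on both sides by polynomial matrices with polynomial inverses, we can bring it to its diagonal Smith form [22].

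Each zero diagonal entry leaves an arbitrary function of time, which is a gauge mode. Each nonzero entry is an equation requiring as many initial data as its degree. The number $\nu$ of degrees of freedom is half the total number of these data.

The problem splits according to the transverse group $O(D-2)$. By *helicity* $\lambda$ we mean its traceless symmetric representation of rank $\lambda$, with dimension $d_\lambda$. In four dimensions $d_0=1$, and $d_\lambda=2$ for $\lambda\ge1$.

### 4.1 General case

*For arbitrary couplings, a chain with top rank $t$ carries $\sum_{\lambda=0}^td_\lambda\nu_\lambda$ degrees of freedom, where*

$$\boxed{\ \nu_\lambda=(L_\lambda-k_\lambda)\,(t-\lambda+2-L_\lambda-k_\lambda)\ }\tag{4.1}$$

*and $k_\lambda$ is the number of gauge spins $j\ge\lambda$.*

To prove this, we fix $\lambda$ and write $L=L_\lambda$ and $k=k_\lambda$. We also write $\alpha$ and $\beta$ for the first and second factor in (4.1). Since $t-2(L-1)\ge\lambda$, we have $\alpha\le\beta$.

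**Reduction to one variable.** Set $p_\pm=|\mathbf p|\pm E$, so that $z=p_+p_-$. Appendix A shows that the helicity-$\lambda$ part of $\mathcal H_n$ has a basis of monomials $x^iy^m$ with $i+m=n-\lambda$. On this basis

$$X=p_+x+p_-y,\qquad Y\,x^iy^m=p_+\,m(m+\mu)\,x^iy^{m-1}+p_-\,i(i+\mu)\,x^{i-1}y^m ,\tag{4.2}$$

where $\mu=\lambda+D/2-2>-1$.

By Section 3, the rank of $K$ is constant for $z\neq0$, so the nonzero Smith entries vanish only at $E=\pm|\mathbf p|$. The boost $x\to x/p_+$, $y\to p_+y$ conjugates $K(p_+,p_-)$ into $K(1,z)$. It is analytic and invertible near $E=|\mathbf p|$, so it preserves the orders of the zeros there. The point $E=-|\mathbf p|$ is treated by exchanging $x$ and $y$.

The nonzero Smith entries are therefore powers $z^{\sigma_i}$, and they can be computed at $p_+=1$, $p_-=z$. Let $V=\bigoplus_nV_n$ be the space of helicity-$\lambda$ fields of the chain with coefficients in $\mathbb R[z]$. Then

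$$\nu_\lambda=\sum_i\sigma_i=\dim\mathcal T,\tag{4.3}$$

where $\mathcal T$ is the torsion of $V/KV$, that is, the part annihilated by a power of $z$.

**One generator for each rank.** Let $R=\mathbb R[W,z]$. By (2.3) and (4.2), $W$ sends $x^iy^m$ to $-m(m+\mu)\,x^{i+1}y^{m-1}$, plus terms with at most $i$ powers of $x$. The leading coefficient is a nonzero constant for $m\ge1$. So, if $e_n$ is a nonzero multiple of $y^{n-\lambda}$, the vectors $e_n,We_n,\dots,W^{n-\lambda}e_n$ are a basis of $V_n$ over $\mathbb R[z]$.

Only the spins $\lambda\le j\le n$ occur in $V_n$. Hence

$$V_n\simeq R/(\Pi_n),\qquad \Pi_n=\prod_{j=\lambda}^n(W-\omega_jz).\tag{4.4}$$

We normalize the generators by $Ye_n=e_{n-1}$, with $e_n=0$ for $n<\lambda$. Then (2.4) gives $X^2e_n=q_{n+2}e_{n+2}$, and

$$Ke_n=A_ne_n+c_ne_{n-2}+c_{n+2}\,q_{n+2}\,e_{n+2}.\tag{4.5}$$

**Two relations.** Since $K$ commutes with $W$, the quotient $V/KV$ is generated over $R$ by the $e_n$, with relations $Ke_n=0$ and $\Pi_ne_n=0$. Comparing (4.5) with (3.1), the first $L-1$ relations $Ke_n=0$ give

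$$e_{t-2l}=\frac{(-1)^l\,P_l}{c_tc_{t-2}\cdots c_{t-2l+2}}\;e_t ,$$

and the last one gives $P_Le_t=0$. Thus $V/KV\simeq R/\mathcal I$, where the ideal $\mathcal I$ is generated by $P_L$ and by $I_l=P_l\,\Pi_{t-2l}$ for $0\le l\le L-1$.

Multiply (3.1) by $\Pi_n$ and use $\Pi_{n+2}=q_{n+2}\Pi_n$. This gives

$$c_{n+2}^2\,I_{l-1}=A_nI_l-\Pi_nP_{l+1}\qquad(n=t-2l,\ \ 1\le l\le L-1).$$

The last term is a multiple of $P_L$ for $l=L-1$, and of $I_{l+1}$ otherwise. By descending induction, two generators suffice:

$$\mathcal I=(F,G),\qquad F=P_L,\qquad G=I_{L-1}.\tag{4.6}$$

They are homogeneous, of degrees $L$ and $t-\lambda+2-L$.

**The common factor.** Let $\Gamma$ be the greatest common divisor of $F$ and $G$. It divides $I_0=\Pi_t$, so it is a product of distinct factors $W-\omega_jz$ with $\lambda\le j\le t$. At $z=1$ the cokernel of $K$ is $\mathbb R[W]/(\Gamma(W,1))$. It is also the direct sum of the cokernels of the spin-$j$ matrices. Therefore

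$$\Gamma=\prod_{j\in J,\ j\ge\lambda}(W-\omega_jz),\qquad \deg\Gamma=k .\tag{4.7}$$

Since $\Gamma$ is monic in $W$, the quotient $R/(\Gamma)$ has no torsion, and so $\mathcal T\subset(\Gamma)/\mathcal I$.

If one of $F$ and $G$ vanishes identically, the other is proportional to $\Gamma$. Then $\mathcal T=0$, and one factor in (4.1) vanishes.

Otherwise $f=F/\Gamma$ and $g=G/\Gamma$ are coprime homogeneous polynomials of degrees $\alpha$ and $\beta$, and $(\Gamma)/\mathcal I\simeq R/(f,g)$. The Hilbert series of this ring is $(1-\theta^\alpha)(1-\theta^\beta)/(1-\theta)^2$, so its dimension is $\alpha\beta$. Being graded and finite dimensional, it is annihilated by a power of $z$. Hence

$$\mathcal T\simeq R/(f,g),\tag{4.8}$$

with generator $\tau_0=\Gamma e_t$. This proves (4.1).

Equation (4.8) also tells how many of the modes are plane waves. An entry $z^\sigma$ gives one plane wave and $\sigma-1$ partners growing as powers of time. The number of plane waves is thus $\dim\mathcal T/z\mathcal T=\dim R/(f,g,z)$. When $\nu_\lambda>0$, it equals $\alpha$ if $P_L(1,0)\ne0$, and $\beta$ otherwise.

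### 4.2 Ghost-free case

Let now $D\ge4$, so that $d_\lambda>0$ for all $\lambda$. As usual [15], we call the theory *ghost-free* if, for every admissible source regular on the light cone, $\mathcal A(\tau,\tau)$ has at most a simple pole at $z=0$, with non-negative residue. Since $K$ is real and symmetric, it suffices to consider real sources. Different chains and helicities do not mix in $\mathcal A$.

*A chain is ghost-free if and only if it passes the following test. Start from $n=t$ with $B_t=A_t$. At each rank $n\ge1$ reached, the linear form $B_n(W,z)$ must be of one of three types:*

- *(i) $B_n=\rho\,(W-\omega_{n-1}z)$, with $\rho>0$;*
- *(ii) $B_n=\rho\,(W-\omega_nz)$, with $\rho\ne0$;*
- *(iii) $B_n=0$.*

*After (i) or (ii), continue with the linear form*

$$B_{n-2}=A_{n-2}-c_n^2\,q_n/B_n .\tag{4.9}$$

*After (iii), skip the rank $n-2$, leaving $A_{n-2}$ unrestricted, and continue with $B_{n-4}=A_{n-4}$. Stop when the chain ends. If the rank $n=0$ is reached, the requirement is $B_0(0,1)\ge0$.*

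*The spectrum consists of one particle of helicity $n$ for each step of type (i), and of one scalar if $B_0(0,1)>0$.*

We first show that $\nu_\lambda\ge2$ always implies a ghost. The admissible sources in $V$ are those whose class lies in $\mathcal T$, and the pole part of $\mathcal A$ depends only on this class.

This pairing on $\mathcal T$ is nondegenerate. To see it, write the symmetric matrix of the action as $U\,{\rm diag}(z^{\sigma_i},0)\,U'$. An admissible source can be written both as $Uw$ and as $U'^Tw'$, where $w$ and $w'$ are arbitrary polynomial vectors with no components along the zero entries. The amplitude between $Uw$ and $U'^Tw'$ is $\sum_iw_iw'_iz^{-\sigma_i}$. It is regular for all $w'$ only if each $w_i$ is divisible by $z^{\sigma_i}$, that is, only if $Uw\in KV$.

Next, assign degree one to $z$ and degree $i+l$ to $x^iy^m\in V_{t-2l}$. By (4.2), both $W$ and $K$ have degree one. By boost invariance, $\langle\,,\rangle$ pairs $x^iy^m$ only with $x^my^i$, and their degrees add up to $t-\lambda$. The source $\tau_0=\Gamma e_t$ has degree $k$, so

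$$\mathcal A(\tau_0,\tau_0)=C\,z^{\,2k-1-(t-\lambda)}=C\,z^{-(\alpha+\beta-1)}\tag{4.10}$$

for some constant $C$.

If $\nu_\lambda=\alpha\beta\ge2$, then $\alpha+\beta-1\ge2$, and a ghost-free theory must have $C=0$. By nondegeneracy, there is an admissible $\tau$ for which $\mathcal A(\tau_0,\tau)$ is singular. Then

$$\mathcal A(\tau+N\tau_0,\tau+N\tau_0)=\mathcal A(\tau,\tau)+2N\mathcal A(\tau_0,\tau)$$

has a multiple pole or a negative residue for some real $N$. A ghost-free chain therefore has $\nu_\lambda\le1$ for every $\lambda$.

We now go down the chain. When the test reaches $n=t-2l$, the induction hypothesis is that there are exactly $l$ gauge spins above $n$, and that

$$P_{l+1}=B_nP_l,\qquad P_l={\rm const}\cdot\!\!\prod_{j\in J,\ j>n}\!(W-\omega_jz)\ne0 .\tag{4.11}$$

This holds for $l=0$.

By (3.2) and (4.11), each of $j=n$ and $j=n-1$ is a gauge spin exactly when $B_n(\omega_j,1)=0$. For $n\ge1$, let $\varepsilon$ be the number of gauge spins among these two. Formula (4.1) gives

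$$\nu_{n-1}=(1-\varepsilon)(2-\varepsilon).$$

So $\varepsilon=0$ implies a ghost. If $\varepsilon\ge1$, then $\nu_{n-1}=0$ and $B_n$ has one of the three listed forms, apart from the sign in (i).

For every $n\ge0$, formula (4.1) also gives $\nu_n=0$ if $n\in J$, and $\nu_n=1$ otherwise. In the latter case, take as source a purely transverse tensor $Z\in\mathcal H_n$. It has spin $n$ and is admissible, and (3.4) gives

$$\mathcal A(Z,Z)=\frac{\langle Z,Z\rangle}{z\,B_n(\omega_n,1)} .$$

This source spans the one-dimensional space $\mathcal T$, and $\langle Z,Z\rangle>0$. The residue is thus positive exactly when $B_n(\omega_n,1)>0$. This is the sign condition in (i), and the condition at $n=0$.

It remains to propagate (4.11). After (i) or (ii), $B_n$ divides $q_n$. Then (3.1) gives $P_{l+2}=B_{n-2}P_{l+1}$, with $B_{n-2}$ as in (4.9), and the hypothesis holds at rank $n-2$.

After (iii), both $n$ and $n-1$ are gauge spins and $P_{l+1}=0$. As long as the chain continues,

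$$P_{l+2}=-c_n^2\,q_nP_l,\qquad P_{l+3}=A_{n-4}P_{l+2}.$$

Hence $n-2$ and $n-3$ are not gauge spins. Both helicities have $k_\lambda=L_\lambda=l+2$, so they carry no modes, and the hypothesis holds at rank $n-4$.

Finally, consider the helicities $\lambda\le r-2$, where $r$ is the lowest rank of the chain, and let $L$ be its length. Either $P_L=0$, or $P_L$ is a product of $L$ factors with $j\ge r-1$, in which case $k_\lambda=L$. In both cases $\nu_\lambda=0$. All helicities have now been examined, and the classification is proved.

### 4.3 Fracton case

We apply these results to (2.8). The diagonal entries of each matrix in (2.7) multiply to $c_n^2q_n$, where $c_n$ is its off-diagonal coefficient. In the elimination (4.9), a single term $\gamma_n\mathcal F_n$ or $\varphi_n\mathcal D_n$ therefore cancels its own contribution to $A_{n-2}$.

**Generic couplings.** If all the $\varphi_n$ vanish, this cancellation gives $\Delta_j=\prod_{n\ge j}\gamma_n(\omega_j-\omega_{n-1})$ for $j\geq1$. This is not identically zero when $s-j$ is even. If instead all the $\gamma_n$ vanish and $s-j$ is odd, then $\Delta_j=\prod_{n\ge j}\varphi_n(\omega_j-\omega_n)$, which is again not identically zero.

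So, outside the hypersurfaces $c_n=0$ ($n\geq2$) and $\Delta_j=0$ ($j\ge1$), there is a single chain, and $J=\{0\}$. The number of components of helicity $\lambda$ is $L_\lambda(s-\lambda+2-L_\lambda)$. Formula (4.1) equals this number for $\lambda\ge1$, and is smaller by $s+1$ for $\lambda=0$. Hence

$$\nu=\binom{D+s-1}{s}-s-1 .\tag{4.12}$$

On the hypersurfaces, the count is still given by (4.1).

**Ghost-free couplings.** *For $D\ge4$, the fracton theory (2.8) is ghost-free if and only if*

$$\gamma_n\ge0\quad\text{and}\quad\gamma_n\varphi_n=0\qquad\text{for all }n.\tag{4.13}$$

*It then propagates one particle of helicity $n$ for each $\gamma_n>0$, and nothing else.*

Indeed, at the top rank,

$$B_n=\gamma_n(W-\omega_{n-1}z)+\varphi_n(W-\omega_nz).\tag{4.14}$$

This is of type (i), (ii) or (iii) exactly when (4.13) holds for that $n$. If one of the two couplings is nonzero, the cancellation above shows that (4.14) holds at the next rank. If both vanish, then $c_n=0$ and a new chain starts, again with (4.14). For even $s$ the procedure ends with $B_0=0$.

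For $s\ge2$, condition (4.13) makes $s$ or $s-1$ a gauge spin. So no theory of rank $s\geq2$ whose only gauge symmetry is (1.2) is ghost-free.

**Rank two.** Table 1 lists all the cases with $(g_1,g_2)\neq(0,0)$.

| couplings | gauge spins | $(\nu_0,\nu_1,\nu_2)$ | $\nu$ | $\nu$ for $D=4$ | value in [5] |
|---|---|---|---|---|---|
| generic | $0$ | $(1,2,1)$ | $\frac{D(D+1)}2-3$ | 7 | 6 |
| $(D-2)g_1+g_2=0$ | $0$ in both chains | $(0,2,1)$ | $\frac{D(D+1)}2-4$ | 6 | 5 |
| $g_2=0$ (LG) | $0,1$ | $(0,0,1)$ | $\frac{D(D-3)}2$ | 2 | 6 |
| $g_1=g_2$ | $0,2$ | $(0,0,0)$ | 0 | 0 | trivial |

*Table 1: Degrees of freedom at rank two, and comparison with [5].*

The first row agrees with [6]. In helicity one, $\alpha=1$ and $\beta=2$, so one of the two modes grows linearly in time unless $b_2=0$. By (2.9), this exception is $g_2=2g_1$, the value found in [6]. For other generic couplings, five of the seven four-dimensional modes are plane waves, which is the number quoted in [7]. The values in [5] count the components left by four conditions on the field, and this differs from the count of initial data.

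## 5 Summary and discussion

We have determined the propagators and the degrees of freedom of every Lorentz invariant two-derivative quadratic action of a symmetric tensor, for any rank and any $D\ge3$. The only input required is the list of couplings $c_n$ and of numbers $\Delta_j$ which vanish. For $D\ge4$, the test of Section 4.2 gives all the ghost-free actions and their spectra.

Known results at other ranks provide independent checks:

- The Fronsdal action has $J=\{0,\dots,s-1\}$, and (4.1) leaves only helicity $s$ [9].
- The Maxwell-like action has $J=\{s-1,s-3,\dots\}$, and (4.1) gives the helicities $s,s-2,\dots$ once each [11].
- A traceless tensor with $J=\{0\}$ has $s(s+1)$ degrees of freedom in four dimensions, as in the conformal theory of [14].
- At rank three the test leaves five families with a non-empty spectrum. In terms of $(B_3,B_1)$ they are (i,i), (i,ii), (i,iii), (ii,i), and (iii,i) with $c_3=0$. This is the number of unitary models found in [17].

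For fractons, the scalar symmetry (1.2) allows $s$ couplings, and unitarity selects the cones (4.13). These cones contain more than decoupled Fronsdal fields. For example, $\mathcal F_4+\mathcal F_2$ is ghost-free and propagates helicities four and two, although the two terms share the field $h_2$ and their separate gauge symmetries are partly broken.

Our results concern free massless theories in flat space. Mass terms and curved backgrounds break the homogeneity used in (4.8) and (4.10), and they are not covered here.

## Appendix A: Basis for the traceless tensors

Let $\chi$ have degree $n-2$. Modulo $u^2$, the two terms of $Y$ acting on $u^2\chi$ both equal $2(D+2n-4)X\chi$, and they cancel. So $Y$ is well defined on $\mathcal H_n$.

On harmonic representatives, $Y=(D+2n-4)\,p\cdot\partial_u$. It is therefore the transpose of $X$ for the product

$$\langle\chi,\chi'\rangle=\prod_{i=1}^n(D+2i-4)\;\chi(\partial_u)\,\chi'(u),$$

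where $\chi,\chi'$ are harmonic of degree $n$.

For $z\ne0$ we have $u^2=u_\perp^2+X^2/z$, where $u_\perp$ is orthogonal to $p$. Eliminating $u_\perp^2$, every element of $\mathcal H_n$ is uniquely a sum $\sum_{j\le n}X^{n-j}\psi_j(u_\perp)$, with $\psi_j$ harmonic of degree $j$. From (2.2),

$$YX^{n-j}\psi_j=(n-j)(n+j+D-3)\,z\,X^{n-j-1}\psi_j=(\omega_n-\omega_j)\,z\,X^{n-j-1}\psi_j .$$

Thus $W\equiv\omega_nz-XY$ equals $\omega_jz$ on spin $j$, commutes with $X$ and $Y$, and satisfies (2.3). These identities are polynomial in $p$, so they also hold at $z=0$.

For the light-cone basis, take $\mathbf p$ along the last axis and set $x=(u^{D-1}-u^0)/2$ and $y=(u^{D-1}+u^0)/2$. Then

$$u^2=4xy+u_T^2,\qquad \partial_u^2=\partial_x\partial_y+\partial_T^2,\qquad p\cdot\partial_u=\tfrac12(p_+\partial_y+p_-\partial_x).$$

Eliminating $u_T^2$, a basis of $\mathcal H_n$ is given by $x^iy^mZ_\lambda(u_T)$, with $Z_\lambda$ harmonic of degree $\lambda$ and $i+m+\lambda=n$. Acting with (2.2), the coefficient of $p_+x^iy^{m-1}Z_\lambda$ is

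$$m\,(D/2+n-2)-im=m(m+\mu).$$

Exchanging $x$ and $y$ gives the other term of (4.2).

## Appendix B: Calculation of the propagators

For $j\notin J$ we use Cramer's rule. The cofactor associated with the ranks $n\ge n'$ of a tridiagonal matrix is, up to the usual sign, the product of three factors: the determinant $P_l$ of the block above $n$, the off-diagonal entries between $n$ and $n'$, and the determinant $Q_{n'}$ of the block below $n'$. Dividing by $P_{L_j}$ gives (3.4). The factor $X^{n-n'}$ relates the basis vectors of the two ranks.

For $j\in J$, separate $h_t$ from the other ranks and write the spin-$j$ operator as

$$K=\begin{pmatrix}A_t&M^T\\ M&K'\end{pmatrix}.$$

It is symmetric, has corank one, and its null vector has a nonzero top component. The top diagonal entry of its adjugate, which is $\det K'$, is therefore nonzero.

It follows that $v_j=(1,\,-K'^{-1}M)$ and $A_t-M^TK'^{-1}M=0$. After adding (3.3), the Schur complement of $K'$ is $z^t/\xi$, and block inversion gives (3.5).
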